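# Drawing around a convex cycle, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mchedlidze, Nöllenburg and Rutter characterized when a convex drawing of a cycle of a plane graph extends to a straight-line drawing of the whole graph. We give a short proof that uses no previous drawing theorem. In a triangulation, one can always enlarge the cycle by one outside vertex so that it remains convex and still satisfies the hypothesis. The theorem follows by induction. We also recover the linear running time.

## 1. The theorem, previous work, and what is new

Let $G$ be a finite simple plane graph, and let $C$ be a cycle of $G$ drawn as a convex polygon $P$ with the same orientation. As in [1], *convex* means that all interior angles are strictly less than $\pi$. We say that $P$ *extends* to $G$ if $G$ has a crossing-free straight-line drawing, with the same embedding and outer face, in which $C$ is drawn as $P$.

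An *outer chord* is a chord of $C$ lying outside $C$. A *petal* is a vertex $w$ outside $C$ with at least two neighbours on $C$. It is *realizable* if $P$ extends to the plane subgraph induced by $V(C)\cup\{w\}$.

An *ear* is a path that has distinct ends on $C$ and otherwise lies outside $C$. An ear $Q$ and one of the two arcs of $C$ between its ends bound a closed disc $D(Q)$ whose interior is outside $C$. This arc is the *base* of $Q$.

The edges from a petal $w$ to $C$ cut the exterior of $C$ into regions. The two of these edges that border the unbounded region form the *outer ear* of $w$. Its base and disc are called the base and disc of $w$, and this disc contains all edges from $w$ to $C$.

The *turn* of an arc of $C$ is the sum of the exterior angles of $P$ at the inner vertices of the arc. The turn of a petal is the turn of its base.

**Theorem.** *The following are equivalent.*

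1. *$P$ extends to $G$.*
2. *$C$ has no outer chord, and every petal is realizable.*
3. *$C$ has no outer chord, and every petal has turn less than $\pi$.*

### Previous work

The case where $C$ bounds the outer face goes back to Tutte [4]. The equivalence of (1) and (2) is the main theorem of Mchedlidze, Nöllenburg and Rutter [1, Theorem 3], and (3) restates (2) in terms of angles. Their journal article [2] treats convexly drawn biconnected subgraphs. Both papers also give linear running time. Later work on drawing extension [8, 11] cites this result, and I know of no proof other than theirs.

The proof in [1] first treats "one-sided" polygons. It obtains three disjoint paths to the outer face from Menger's theorem and a case analysis, and then gives a geometric construction guided by these paths. For a general polygon, it places a cycle of neighbours of $C$ on a parabola to obtain a one-sided polygon, treating several degenerate configurations separately. Both stages use the Hong–Nagamochi theorem on star-shaped boundaries [3].

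### What is new

We show that condition (3) can itself serve as the induction hypothesis. One minimality argument chooses the next vertex (Lemma 2), and one real parameter determines its position (Lemma 3). No disjoint paths, one-sided polygons or star-shaped drawing theorem are needed.

The complete proof is in Sections 2–4 and relies on no cited result. For triangulations it also shows that the outside vertices can be added one at a time with every intermediate boundary convex. Section 5 concerns only the running time.

Adding one fan of triangles at a time is the canonical-ordering method of de Fraysseix, Pach and Pollack [7]. Mchedlidze and Urhausen [8] start it from an inner face to obtain drawings with bends. Placing a vertex beyond the intersection of two edge lines appears in [1] and in Eppstein [9]. Biedl and Derka [10] use two-edge paths to select steps of a canonical ordering. The contribution here is a rule for choosing and placing vertices that preserves (3).

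## 2. Preliminaries

We use the following immediate consequence of the Jordan curve theorem.

> **Nesting.** If an ear $Q$ lies in the disc of an ear $R$, then the disc and base of $Q$ are contained in those of $R$.

In particular, under (3) the base of every two-edge ear has turn less than $\pi$.

**Necessity.** A segment between two vertices of $P$ cannot lie outside $P$, and an extension restricts to subgraphs. So (1) implies (2).

Suppose a realizable petal has turn $\sigma$ and its base has $m$ inner vertices. Its disc is drawn as a simple $(m+3)$-gon, with angle sum $(m+1)\pi$. The $m$ inner vertices alone contribute $m\pi+\sigma$, so $\sigma<\pi$. Thus (2) implies (3). It remains to prove that (3) implies (1).

**Reduction to triangulations.** While $G$ is disconnected, join two components by an edge. This creates no chord or petal.

Next, in each face with boundary walk $u_1\dots u_m$, draw a cycle $z_1\dots z_m$ of new vertices alongside the boundary. Join $z_i$ to $u_i$ and $u_{i+1}$, and triangulate the face bounded by the new cycle with diagonals. The resulting graph is simple, and all its faces are triangles.

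There is no new chord, and old petals keep their bases. If $z_i$ is a petal, then $u_iu_{i+1}$ is an edge of $C$, since there are no outer chords. This edge is the base of $z_i$, so its turn is $0$. Hence (3) is preserved, and **we assume from now on that $G$ is a triangulation.**

**Fans.** We use one geometric observation, both inside and outside $C$.

> If $x\,b_1\dots b_m\,y$ is a convex polygon with all $b_i$ in the interior of a triangle $xvy$, then the segments $vb_i$ triangulate the region between the paths $x\,b_1\dots b_m\,y$ and $xvy$.

Indeed, the line through any edge of the first path meets the interior of the triangle and has $x$ and $y$ weakly on its inner side. So $v$ is strictly on its outer side and sees that edge.

The inside of $C$ is handled by a classical argument (compare [4, 5, 6]), included for completeness.

**Lemma 1.** *A convex drawing of a cycle $Z$ of $G$ extends to everything inside $Z$.*

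*Proof.* Induct on the number of faces inside $Z$, the case of one face being trivial. If $Z$ has a chord inside it, draw the chord and apply induction to both sides.

Otherwise take consecutive vertices $x,v,y$ of $Z$. The faces at $v$ inside $Z$ give a path $x\,b_1\dots b_m\,y$ of neighbours of $v$. As there is no chord inside $Z$, we have $m\ge1$ and all $b_i$ are strictly inside $Z$. Place them in order on a circular arc from $x$ to $y$ through the interior of the triangle $xvy$, and draw the fan at $v$. Replacing $xvy$ by this path gives a convex polygon enclosing fewer faces. ∎

## 3. Choosing the next vertex

Suppose we reroute $C$ through a petal $v$. Any outside neighbour of $v$ that has a neighbour on $C$ is then a petal, possibly with a long new base. The following choice of $v$ controls these bases.

**Lemma 2.** *Suppose that $C$ has no outer chord and is not the outer triangle. Then there is a petal $v$, with base $B$ from $x$ to $y$, that has the following properties.*

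* **(a)** *The disc of $v$ is a fan: $v$ forms a face in this disc with every edge of $B$.*
* **(b)** *Let $C'$ be obtained from $C$ by replacing $B$ with $xvy$. If the base of a petal $w$ of $C'$, read from one of its ends, begins $v,y$, then $w$ is adjacent to $y$. The same holds with $x$ in place of $y$.*

*Proof.* Each edge $e$ of $C$ that is not on the outer face lies on a bounded face outside $C$. Call the third vertex of that face the *tip* of $e$. As there are no outer chords, the tip is not on $C$. It is therefore a petal whose base contains $e$. In particular, petals exist.

Call an ear *short* if it has at most three edges, and *occupied* if a petal lies in the interior of its disc. The tip of a base edge of an ear lies in the disc of that ear. Hence:

$$\text{if an ear is not occupied, the tip of each base edge is an inner vertex of the ear.}\tag{$*$}$$

If some short ear is occupied, choose an occupied short ear $R$ whose disc $\Omega=D(R)$ is minimal under inclusion. Let $v$ be a petal in the interior of $\Omega$. If no short ear is occupied, let $v$ be any petal and let $\Omega$ be the closed exterior of $C$.

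In either case, *no short ear that passes through $v$ and lies in $\Omega$ is occupied*. In the first case this holds because the disc of such an ear lies in $\Omega$ and has $v$ on its boundary, so it is smaller than $\Omega$.

(a) The outer ear of $v$ lies in $\Omega$, so it is not occupied. By $(*)$, $v$ is the tip of every edge of $B$.

(b) The vertex $w$ is adjacent to $v$, so the edge $vw$ lies in $\Omega$. Moreover, some edge $wz$ with $z\in C$ lies in $\Omega$. If $w$ is interior to $\Omega$, any of its edges to $C$ will do. Otherwise $w$ is an inner vertex of the short ear $R$, and an edge of $R$ will do.

Since $w$ is outside $C'$, the vertex $z$ is on $C'$, and hence on the base $v,y,\dots$ of $w$. If $z=y$, we are done.

Otherwise $yvwz$ is a short ear of $C$ in $\Omega$, so it is not occupied. Its base is the part from $y$ to $z$ of the base of $w$, because the cycle $v\,y\dots z\,w$ bounds a disc outside $C'$. The first edge of this part is not in $B$, so its tip is not $v$. By $(*)$ its tip is $w$. Thus $w$ is adjacent to $y$. The argument for $x$ is symmetric. ∎

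## 4. Placing the next vertex

**Lemma 3.** *Suppose that $(C,P)$ satisfies (3), and let $v,B,x,y,C'$ be as in Lemma 2. Then the fan at $v$ can be drawn outside $P$ so that $C'$ becomes a convex polygon $P'$ and $(C',P')$ satisfies (3).*

*Proof.* All edges from $v$ to $C$ belong to the fan, so $C'$ has no outer chord.

Let $\sigma<\pi$ be the turn of $B$, and let $\alpha,\beta$ be the exterior angles of $P$ at $x,y$. Take a parameter
$$0<t<t^*:=\min\Bigl\{1,\ \frac{\pi-\sigma}{\alpha+\beta}\Bigr\}.$$
The rays from $x$ and $y$ along the end edges of $B$ make angles with the segment $xy$ that sum to $\sigma$. (Both angles are $0$ if $B$ is a single edge.) Rotate these rays away from $P$ by $t\alpha$ and $t\beta$, respectively. The angles now sum to $\sigma+t(\alpha+\beta)<\pi$, so the rays meet. Put $v$ at their intersection.

The inner vertices of $B$ lie in the interior of the triangle $xvy$, so the fan is drawn without crossings. The exterior angles of $P'$ at $x,v,y$ are
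$$(1-t)\alpha,\qquad \sigma+t(\alpha+\beta),\qquad (1-t)\beta,$$
and the others are unchanged. All lie in $(0,\pi)$, so $P'$ is convex.

It remains to choose $t$ so that each of the finitely many petals of $C'$ has turn less than $\pi$. If the base of a petal avoids $v$, its outer ear is an ear of $C$ with the same base and turn, so any $t$ works. For the other petals there are two cases.

**Case 1: $v$ is an inner vertex of the base of some petal $u$ of $C'$.** *Take $t$ close to $0$.*

The outer ear of any such $u$ is also an ear of $C$, with $B$ in place of $xvy$ in its base. That old base has turn less than $\pi$, and the new turn exceeds it by at most $t(\alpha+\beta)$. So every such $u$ has turn less than $\pi$ for small $t$.

A petal $w$ whose base ends at $v$ is a neighbour of $v$ other than $u$. It therefore lies in the interior of the disc of $u$. By nesting, its base is contained in that of $u$, so its turn is also less than $\pi$.

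**Case 2: there is no such petal $u$.** *Take $t$ close to $t^*$.*

By symmetry, it suffices to consider a petal $w$ with base $v,y,\dots,z$. We may assume $z\ne y$, since otherwise its turn is $0$. Neither $v$ nor $x$ is an inner vertex of this base.

* Suppose $t^*=1$. By (b), $ywz$ is an ear of $C$ with base $y,\dots,z$, and this base has some turn $\rho<\pi$. The turn of $w$ in $P'$ is $\rho+(1-t)\beta$, which tends to $\rho$.
* Suppose $t^*<1$. The exterior angles at $v$ and $x$ tend to $\pi$ and $(1-t^*)\alpha>0$, so their sum eventually exceeds $\pi$. All exterior angles sum to $2\pi$, so the turn of $w$ is then less than $\pi$. ∎

**Proof that (3) implies (1).** Draw the inside of $C$ by Lemma 1. While $C$ is not the outer triangle, apply Lemmas 2 and 3 and replace $(C,P)$ by $(C',P')$. Each step preserves (3) and reduces the number of outside vertices by one. By (a), the drawn graph always consists of everything on or inside the current cycle, embedded as in $G$. So we end with a drawing of $G$. Finally, delete the vertices and edges added in Section 2. ∎

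The corollary in [1] for a biconnected subgraph $H$ drawn with convex faces follows in the same way. Take $C$ to be the outer cycle of $H$, and apply Lemma 1 to each inner face of $H$.

## 5. Linear running time

We work on a real RAM and make no claim about the bit length of coordinates. Trigonometric operations can be avoided by measuring angles by arc length on a square centred at the origin, because our angle calculations use only additivity and invariance under a half-turn.

**Proposition.** *Condition (3) can be tested, and an extension constructed when it holds, in linear time.*

*Proof.* **Testing.** After checking for outer chords, consider the subgraph formed by $C$ and the edges leaving it outwards. Go once around $C$, starting at a corner of the outer face of this subgraph. The first and last edges encountered for each petal form its outer ear. Prefix sums of the exterior angles then give all turns.

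**Preparation.** We use two standard linear-time algorithms:

* extending a convex drawing of the outer cycle of a 3-connected plane graph [6];
* splitting a triangulation along all its separating triangles [12].

Triangulate as in Section 2, which keeps the size linear. Split the inside of $C$ along its chords, and draw the pieces by the first algorithm.

For the outside, temporarily replace the inside of $C$ by one vertex adjacent to all of $C$. This vertex is on no separating triangle, so exactly one piece produced by the second algorithm contains it. That piece contains $C$, and it suffices to draw its part outside $C$. Each remaining part of the graph is a triangulation attached along a face of the piece, so it can be drawn separately and moved into place by an affine map. We may thus assume that every triangle whose interior is outside $C$ is a face.

**Phase 1.** Mark all vertices interior to the discs of the initial petals. While a marked vertex is undrawn, add any marked petal satisfying (a).

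Each undrawn marked vertex stays interior to the disc of an unmarked initial petal $u$, whose outer ear does not change. By $(*)$ this ear is occupied. Choosing $R$ within its disc in Lemma 2 shows that a marked petal satisfying (a) exists. Adding any such petal falls under Case 1 of Lemma 3, which does not use (b).

At the end, the petals are exactly the unmarked initial petals, and all their discs are fans.

**Phase 2.** We maintain that all petal discs are fans. Case 1 cannot occur, since it would put $v$ in the interior of the disc of a petal of $C$.

Call an edge *open* if both its ends are outside $C$ and have neighbours on $C$, but it lies on no bounded face with a vertex of $C$. We claim that a petal $v$ satisfies (b) exactly when no edge at $v$ is open.

The outside neighbours $w$ of $v$ that have a neighbour on $C$ are exactly the petals of $C'$ whose base ends at $v$. Say the base of $w$ begins $v,y$. If $w$ is adjacent to $y$, the triangle $vyw$ has its interior outside $C$, so it is a face. Conversely, if $vwz$ is a bounded face with $z\in C$, then $vz$ is an edge of $C'$ with tip $w$. It lies in the base of $w$, so $z=y$. This proves the claim.

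We therefore add any petal with no open edge, and Lemma 2 guarantees that one exists. Each new or changed petal disc consists of a face $vyw$ or $vxw$, possibly together with an old fan at $w$. So all petal discs remain fans.

**Finding the vertices.** For each undrawn vertex, maintain its number $d$ of drawn neighbours, the number $f$ of edges of which it is the tip, and its number of open edges. It is a petal satisfying (a) exactly when $f=d-1\ge1$.

Updates occur only when a vertex first acquires a drawn neighbour or is itself drawn. Each such event costs time proportional to the degree of that vertex. So the lists of eligible vertices take linear total time to maintain.

**Choosing $t$.** Maintain $\varepsilon>0$ such that all petals have turn at most $\pi-2\varepsilon$. Before each step, decrease it if necessary so that $2\varepsilon\le\min\{\alpha,\beta\}$. Take
$$
t=\begin{cases}
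\varepsilon/(\alpha+\beta)&\text{in Phase 1},\\
1-\varepsilon/(\alpha+\beta)&\text{in Phase 2, if }t^*=1,\\
(\pi-\sigma-\varepsilon)/(\alpha+\beta-\varepsilon)&\text{in Phase 2, if }t^*<1.
\end{cases}
$$
In each case $0<t<t^*$. In the first two cases, the estimates in Lemma 3 bound every new turn by $\pi-\varepsilon$. In the third, the exterior angle at $v$ is $\pi-(1-t)\varepsilon$, and those at $x$ and $y$ are at least $2(1-t)\varepsilon$. Every new turn is then at most $\pi-(1-t)\varepsilon$.

We may therefore continue with $(1-t)\varepsilon/2$ in place of $\varepsilon$. Computing $\sigma$ and placing $v$ takes $O(\deg v)$ time, so the total is linear. ∎
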